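\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bmap}{\mathbf{m}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\dq}{d_{\mathbf{q}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\cq}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that uniform plane quadrangulations converge to
  the Brownian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Le Gall and Miermont proved that a uniform quadrangulation of the
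  sphere with $n$ faces, with distances divided by $(8n/9)^{1/4}$,
  converges in distribution to the Brownian map for the
  Gromov-Hausdorff topology. We give a short proof of this theorem,
  starting from the same earlier results on subsequential limits. The
  main estimate of the known proofs is replaced by a first moment bound
  in finite maps: the distance from a third vertex to the geodesics
  between two vertices has few intervals of monotonicity. Each local
  minimum of this distance is coded by three random walks carrying
  trees, and the bound follows from elementary properties of these
  walks.
\end{abstract}

\tableofcontents

\section{Introduction}

A {\em plane map} is a finite connected graph, possibly with loops and
multiple edges, drawn on the sphere without crossings and considered up
to orientation-preserving homeomorphisms. It is {\em rooted} when an
oriented edge is singled out, and it is a {\em quadrangulation} when
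every face has degree $4$. A quadrangulation with $n$ faces is bipartite
and has $2n$ edges and $n+2$ vertices. The set $\bQ_n$ of rooted
quadrangulations with $n$ faces has cardinality (see \cite{CS})
\begin{equation}\label{eq:count}
\#\bQ_n=\frac{2\cdot 3^n}{(n+1)(n+2)}\binom{2n}{n}\sim
\frac{2}{\sqrt{\pi}}\,12^n n^{-5/2}\, .
\end{equation}
Let $Q_n$ be uniform in $\bQ_n$. Its vertex set $V(Q_n)$, with the graph
distance $d_{Q_n}$, is a random element of the set of isometry classes
of compact metric spaces, which we equip with the Gromov-Hausdorff
topology.

Chassaing \& Schaeffer \cite{CS} found that distances in $Q_n$ grow like
$n^{1/4}$, and Marckert \& Mokkadem \cite{MM} proposed a limit for the
rescaled spaces. Le Gall showed that limits exist along subsequences and
identified their topology \cite{LG07}, then described their geodesics
from a typical point \cite{LG10}. The convergence of the whole sequence
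was obtained independently by Le Gall \cite{LG13} and Miermont
\cite{Mi13}.

The limit is defined as follows. Let $\ee$ be a normalized Brownian
excursion, and set
$d_\ee(s,t)=\ee_s+\ee_t-2\min_{[s\wedge t,s\vee t]}\ee$ for
$s,t\in[0,1]$. Given $\ee$, let $Z$ be the continuous centered Gaussian
process with $Z_0=0$ and $E[(Z_s-Z_t)^2\,|\,\ee]=d_\ee(s,t)$. Almost
surely, $Z$ is H\"older-continuous with every exponent less than $1/4$.
Reading $[s,t]$ as $[s,1]\cup[0,t]$ when $t<s$, put
$$D^\circ(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\min_{[t,s]}Z\Big)\, ,
\qquad D^*(s,t)=\inf\sum_{i=1}^k D^\circ(s_i,t_i)\, ,$$
where the infimum is over all finite sequences with $s_1=s$, $t_k=t$ and
$d_\ee(t_i,s_{i+1})=0$ for $i<k$. Then $D^*$ is a continuous
pseudo-distance on $[0,1]$. The {\em Brownian map} is the quotient
$S=[0,1]/\{D^*=0\}$ with the distance $D^*$.

\begin{thm}[Le Gall \cite{LG13}, Miermont \cite{Mi13}]\label{thm:main}
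  The spaces $(V(Q_n),(8n/9)^{-1/4}d_{Q_n})$ converge in distribution to
  $(S,D^*)$ as $n\to\infty$, for the Gromov-Hausdorff topology.
\end{thm}

Our purpose is to give a simpler proof of this theorem. The two original
proofs share a common frame. One takes a subsequential limit, which is
a distance $D\leq D^*$ on $S$, and observes that $D=D^*$ along every
geodesic issued from a distinguished point $\rho$. One then shows that a
typical geodesic runs along geodesics from $\rho$, except on a set small
enough to be handled by a H\"older bound on $D^*$. Nearly all the work
lies in proving that this set is small. Le Gall \cite[Sections
3--5]{LG13} does it through scaling limits of maps with geodesic
boundaries, and a study of the geodesics that cross them. Miermont
\cite[Sections 4--7]{Mi13} samples a fourth point near the geodesic and
codes the configuration by labeled maps with three and four faces. He
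classifies their shapes, takes their scaling limits, and proves two
estimates on these limits with the Brownian snake and Bessel processes.
We know of no simpler treatment. The more recent argument of Curien,
Miermont \& Riera \cite{CMR} for maps with large faces relies on these
faces.

We keep the frame and replace that step by a count in finite
quadrangulations. Take three vertices $v_1,v_2,v_3$. Let $F(t)$ be the
distance from $v_3$ to the set of {\em all} vertices that lie on a
geodesic from $v_1$ to $v_2$, at distance $t$ from $v_1$. Because all
geodesics are taken into account, a local minimum of $F$ is attained at a
vertex $z$ from which the geodesics to $v_1$, $v_2$ and $v_3$ separate at
the very first step. The multi-pointed bijection of \cite{Mi09} turns
such a configuration into three walks with common endpoints, carrying
trees. With $R\approx n^{1/4}$, there are about $R^2$ vertices of this
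kind. If $F$ increases during $k$ steps after the minimum, then the walks
and trees obey three explicit constraints, which cost factors $1/R$,
$1/k$ and $(k/R)^\chi$ for some $\chi>0$. So $F$ has about
$(R/k)^{1-\chi}$ intervals of monotonicity of length at least $k$, or
fewer, and this is enough. There is no fourth point, a single shape of
labeled map, no new scaling limit, and no estimate on the Brownian snake
beyond its H\"older continuity.

Several ideas are borrowed. The frame above, including Proposition
\ref{prp:holder}, is due to Le Gall and Miermont, and the re-rooting
argument that ends Section \ref{sec:plan} is Le Gall's \cite{LG13}. The
use of the bijection with three sources goes back to Bouttier \& Guitter
\cite{BG}. The closest earlier argument is \cite[Section 7]{Mi13}:
constraints (a) and (c) of Lemma \ref{lmm:constraints} appear there for
maps with four faces, and Lemma \ref{lmm:record} plays the part of the
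estimate on record processes proved there. Points with three separating
geodesics have also been studied in the continuum, for other purposes,
in \cite{Mo,BGH}. What we believe to be new is the function $F$, the
exact coding of its local minima, and constraint (b), which carries
information from the scale of one edge up to the scale $n^{1/4}$.

Section \ref{sec:prelim} states the results of \cite{LG07,LG10} on which
we rely, as both original proofs do, and derives Theorem \ref{thm:main}
from two propositions. The first is proved in Section \ref{sec:holder}.
Section \ref{sec:valleys} reduces the second to a key lemma, which is
translated in terms of labeled maps in Section \ref{sec:coding} and
proved in Section \ref{sec:key}. Besides classical facts, these sections
quote only the bijection of \cite{Mi09} and formula \eqref{eq:u} from
\cite{BDG}.

\paragraph{Notation conventions.} The letter $C$ stands for a finite
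absolute constant, which can change between occurrences. The length of
an interval $I$ is $|I|$. We fix
$$\chi=\frac{1}{65}\, ,\qquad \alpha=\frac{99}{100}\, ,\qquad
\mbox{so that}\quad \frac{4\chi}{1-\chi}=\frac{1}{16}\quad\mbox{and}\quad
1-\chi<\alpha<1\, .$$

\section{Preliminaries}\label{sec:prelim}

\subsection{Limits along subsequences}

Let $v_*$ be a uniform vertex of $Q_n$. The Cori-Vauquelin-Schaeffer
bijection (see \cite{CS}) codes $(Q_n,v_*)$, up to the orientation of the
root, by a labeled plane tree with $n$ edges and vertex set
$V(Q_n)\setminus\{v_*\}$. Let $w^n_0,\ldots,w^n_{2n}$ be the vertices met
when going around this tree, and let $C_n(i)$ and $L_n(i)$ be the height
and the label of $w^n_i$. Then
\begin{equation}\label{eq:cvs}
d_{Q_n}(v_*,w^n_i)=L_n(i)-\min L_n+1\, .
\end{equation}
Write $a_n=(8n/9)^{-1/4}$ and $D_n(i/2n,j/2n)=a_nd_{Q_n}(w^n_i,w^n_j)$,
and extend $C_n,L_n,D_n$ by interpolation. Let $\bp:[0,1]\to S$ be the
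projection, $\lambda$ the image of Lebesgue measure under $\bp$, and
$\rho$ the image of the a.s.\ unique time at which $Z$ is minimal.

\begin{prp}[Le Gall \cite{LG07}]\label{prp:LG07}
  Every sequence of integers tending to infinity has a subsequence along
  which
  \begin{equation}\label{eq:triple}
  \big((2n)^{-1/2}C_n(2n\,\cdot),\ a_nL_n(2n\,\cdot),\ D_n\big)
  \longrightarrow(\ee,Z,D)
  \end{equation}
  in distribution for the uniform topology. For any such limit, a.s.,
  $D$ is a continuous pseudo-distance with $D\leq D^*$ and
  $\{D=0\}=\{D^*=0\}$, the space $(S,D)$ is compact and geodesic, and
  $D(\rho,\bp(s))=Z_s-\min Z$ for all $s$. Along the subsequence,
  $(V(Q_n),a_nd_{Q_n})$ converges in distribution to $(S,D)$.
\end{prp}

We call $(\ee,Z,D)$ a {\em subsequential limit}. Theorem \ref{thm:main}
thus follows from the next statement.

\begin{thm}\label{thm:equal}
  Every subsequential limit satisfies $D=D^*$ almost surely.
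\end{thm}

\subsection{Known results on \texorpdfstring{$(S,D)$}{(S,D)}}

For $s\in[0,1]$ and $0\leq r\leq Z_s-\min Z$, let $\phi_s(r)$ be the first
time from $s$ onwards, in cyclic order, at which $Z$ equals $\min Z+r$.
The path $r\mapsto\bp(\phi_s(r))$ is called a {\em simple geodesic}. We
write $B_D(x,r)$ for the open balls of $(S,D)$.

\begin{prp}[Le Gall \cite{LG10}]\label{prp:LG10}
  For every subsequential limit, the following holds almost surely.
  \begin{itemize}
  \item[\rm(i)] For every $\eta\in(0,1)$, the ratio
    $\lambda(B_D(x,r))/r^{4-\eta}$ is bounded over $x\in S$ and $r>0$.
  \item[\rm(ii)] Every $D$-geodesic issued from $\rho$ is a simple
    geodesic.
  \item[\rm(iii)] For $\lambda\otimes\lambda$-almost every $(x,y)$, there
    is only one $D$-geodesic from $x$ to $y$.
  \end{itemize}
\end{prp}

See Corollary 6.2, Section 7 and Corollary 8.3 of \cite{LG10}. The
papers \cite{LG07,LG10} work with the tree re-rooted at its minimal
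label. We have stated their results in the pointed form in which they
are recalled in \cite{LG13,Mi13}.

We use (ii) only through the implication
\begin{equation}\label{eq:aligned}
|D(\rho,x)-D(\rho,y)|=D(x,y)\quad\Longrightarrow\quad D^*(x,y)=D(x,y)\, .
\end{equation}
Indeed, such points lie on a common geodesic from $\rho$, so they are the
images of times $\phi_s(r),\phi_s(r')$ with $r'-r=D(x,y)$. The minimum of
$Z$ on the arc from $\phi_s(r')$ to $\phi_s(r)$ is $\min Z+r$, whence
$D^*(x,y)\leq D^\circ(\phi_s(r'),\phi_s(r))=r'-r$.

\subsection{Plan of the proof}\label{sec:plan}

Theorem \ref{thm:equal} rests on two propositions. The first is known
from \cite{LG13,Mi13}, and we include its short proof in Section
\ref{sec:holder}.

\begin{prp}\label{prp:holder}
  For every subsequential limit and every $\beta\in(0,1)$, there is a.s.\
  a finite $K$ such that $D^*(x,y)\leq K D(x,y)^\beta$ for all
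  $x,y\in S$.
\end{prp}

The second concerns finite maps. Let $v_1,v_2,v_3$ be vertices of a
quadrangulation $\bq$. Write $d_i=\dq(v_i,\cdot)$ and
$\Delta=\dq(v_1,v_2)$, and for $t\in\{0,\ldots,\Delta\}$ set
$$G_t=\{v\in V(\bq):d_1(v)=t,\ d_2(v)=\Delta-t\}\, ,\qquad
F(t)=\min_{v\in G_t}d_3(v)\, .$$
For $t<\Delta$, every vertex of $G_t$ has a neighbor in $G_{t+1}$ and
conversely, so $|F(t+1)-F(t)|\leq1$. Since $\bq$ is bipartite, $d_1+d_3$
has constant parity. Hence all the increments of $F$ are $\pm1$.

\begin{defn}
  We call $F$ the {\em profile} of $(\bq,v_1,v_2,v_3)$. A {\em run} is a
  maximal interval of positive length, with integer endpoints, on which
  $F$ is monotone. If $\bq$ has $n$ faces, we let
  $$\Sigma(\bq,v_1,v_2,v_3)=\sum_{I\ \mathrm{run}}
  \big(1\wedge n^{-1/4}|I|\big)^\alpha\, .$$
\end{defn}

\begin{prp}\label{prp:runs}
  If $v_1,v_2,v_3$ are independent uniform vertices of $Q_n$, then
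  $$\liminf_{n\to\infty}E[\Sigma(Q_n,v_1,v_2,v_3)]<\infty\, .$$
\end{prp}

\noindent{\bf Proof of Theorem \ref{thm:equal}. } {\em Step 1: marked
  points.} Consider any subsequential limit. By Skorokhod's theorem we may
assume that \eqref{eq:triple} holds a.s. Let $U_1,U_2$ be independent
uniform variables in $[0,1]$, independent of the maps, and let
$x_j=\bp(U_j)$. For $j=1,2$ and $i=\lfloor 2nU_j\rfloor$, let $v^n_j$ be
the one of $w^n_i,w^n_{i+1}$ that is farther from the root of the tree.
Let $v^n_3=v_*$.

The contour traverses each edge twice. So, given the tree, $v^n_1$ and
$v^n_2$ are independent and uniform among its $n$ non-root vertices. The
law of $(Q_n,v^n_1,v^n_2,v^n_3)$ therefore has a density at most
$(1+2/n)^2$ with respect to the law considered in Proposition
\ref{prp:runs}. In particular, the total variation distance between the
two laws tends to $0$. The second law is symmetric in the three vertices,
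so $a_nd_{Q_n}(v^n_1,v^n_2)$ and $a_nd_{Q_n}(v^n_1,v^n_3)$ have the same
limit in distribution. By \eqref{eq:cvs}, this reads
\begin{equation}\label{eq:twopoint}
D(U_1,U_2)\overset{(d)}{=}Z_{U_1}-\min Z\, .
\end{equation}

{\em Step 2: one particular limit.} Choose a sequence along which the
expectations in Proposition \ref{prp:runs} are bounded, and extract a
subsequential limit from it. We show that this limit satisfies
$D^*(x_1,x_2)=D(x_1,x_2)$ a.s.

Let $F_n,\Delta_n,\Sigma_n$ be associated with
$(Q_n,v^n_1,v^n_2,v^n_3)$. The density bound and Fatou's lemma give
$\liminf\Sigma_n<\infty$ a.s. We now fix an outcome for which all our
almost sure statements hold, and restrict $n$ to a further subsequence on
which $\Sigma_n\leq\sigma$ for some finite $\sigma$. Put
$\delta=D(x_1,x_2)=\lim a_n\Delta_n$. We may assume $\delta>0$, since
otherwise $x_1=x_2$. Let $\gamma:[0,\delta]\to S$ be the unique
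$D$-geodesic from $x_1$ to $x_2$. For integers $t_n\in[0,\Delta_n]$,
\begin{equation}\label{eq:profile}
a_nt_n\to t\quad\Longrightarrow\quad a_nF_n(t_n)\to D(\rho,\gamma(t))\, .
\end{equation}
To see this, take a vertex of $G_{t_n}$ at which the minimum $F_n(t_n)$ is
attained. It is within distance $1$ of some $w^n_{i_n}$. If $s$ is a limit
point of $i_n/2n$, then $\bp(s)$ is at distance $t$ from $x_1$ and
$\delta-t$ from $x_2$. So $\bp(s)=\gamma(t)$ by uniqueness, and
\eqref{eq:profile} follows from \eqref{eq:cvs}.

Fix an integer $M>\delta$ and let $y_j=\gamma(j\delta/M)$. Call
$j\in\{1,\ldots,M\}$ {\em bad} if
$|D(\rho,y_j)-D(\rho,y_{j-1})|<\delta/M$, and let $B_M$ be the number of
bad indices. If $j$ is bad and $n$ is large, then by \eqref{eq:profile}
the interval
$$J_j=\big[\lfloor(j-1)\Delta_n/M\rfloor,\lfloor j\Delta_n/M\rfloor\big]$$
is not contained in a run. A run $I$ overlaps at most two of the $J_j$
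without containing them, and each overlap has length at most
$|I|\wedge\lceil\Delta_n/M\rceil$. The runs cover $[0,\Delta_n]$, and
$\lceil\Delta_n/M\rceil\leq n^{1/4}$ for large $n$. Thus
$$B_M\lfloor\Delta_n/M\rfloor\leq
2\sum_{I\ \mathrm{run}}|I|\wedge\lceil\Delta_n/M\rceil
\leq 2\lceil\Delta_n/M\rceil^{1-\alpha}\,n^{\alpha/4}\,\Sigma_n\, .$$
Letting $n\to\infty$ gives $B_M\leq3\sigma(M/\delta)^\alpha$. We bound
$D^*(y_{j-1},y_j)$ by \eqref{eq:aligned} when $j$ is not bad, and by
Proposition \ref{prp:holder} with some $\beta\in(\alpha,1)$ when it is.
This yields
$$D^*(x_1,x_2)\leq\delta+B_MK(\delta/M)^\beta
\leq\delta+3\sigma K(\delta/M)^{\beta-\alpha}\, .$$
Letting $M\to\infty$ and recalling that $D\leq D^*$, we get
$D^*(x_1,x_2)=\delta$.

{\em Step 3: all limits.} By Step 2 and \eqref{eq:twopoint},
\begin{equation}\label{eq:reroot}
D^*(U_1,U_2)\overset{(d)}{=}Z_{U_1}-\min Z\, .
\end{equation}
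This identity involves only the law of $(\ee,Z)$, which does not depend on
the subsequence. For an arbitrary subsequential limit, \eqref{eq:twopoint}
and \eqref{eq:reroot} show that the variables
$D(U_1,U_2)\leq D^*(U_1,U_2)$ have the same law, so they are a.s.\ equal.
Hence a.s.\ $D=D^*$ almost everywhere on $[0,1]^2$, and then everywhere by
continuity. \cq

\section{A H\"older comparison of the two distances}\label{sec:holder}

We prove Proposition \ref{prp:holder}. Let $\eta=(1-\beta)/2$. Since
$D^*\leq D^\circ$ and $Z$ is H\"older-continuous, there is a.s.\ a finite
$K_1$ such that $D^*(s,t)\leq K_1|s-t|^{1/(4+\eta)}$ on $[0,1]^2$. In
particular $D^*$ is bounded, so it is enough to consider $x,y\in S$ with
$r=D(x,y)\in(0,1]$.

Cut $[0,1]$ into $M=\lceil r^{-4-\eta}\rceil$ closed intervals of equal
length. Their images under $\bp$ are closed in $(S,D)$ and have
$D^*$-diameter at most $K_1r$. Fix a $D$-geodesic from $x$ to $y$. Every
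image that meets it lies in $B_D(x,(K_1+2)r)$, because $D\leq D^*$. By
Proposition \ref{prp:LG10}(i), the number of these images is at most
$$M\,\lambda\big(B_D(x,(K_1+2)r)\big)\leq K_2\,r^{-2\eta}\, ,$$
where $K_2$ is finite and does not depend on $x,y$. These finitely many
closed sets cover the geodesic, which is connected. So we can go from $x$
to $y$ through distinct such sets, each meeting the next. Therefore
$D^*(x,y)\leq K_1K_2\,r^{1-2\eta}=K_1K_2\,r^\beta$. \cq

\section{From runs to valleys}\label{sec:valleys}

It remains to prove Proposition \ref{prp:runs}, and from here on all
objects are discrete. For $k\geq1$, a {\em $k$-valley} of the profile is
an integer $t$ such that
$$1\leq t\leq\Delta-k\, ,\qquad F(t)>0\, ,\qquad F(t-1)=F(t)+1\, ,\qquad
F(t+k)=F(t)+k\, .$$
Let $\NN_{n,k}$ be the number of $k$-valleys for $Q_n$ with three
independent uniform vertices. Our key lemma bounds its expectation on
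average over $n$.

\begin{lmm}\label{lmm:key}
  Let $N\geq1$ and $R=\lceil(2N)^{1/4}\rceil$. For $1\leq k\leq R$,
  $$\frac1N\sum_{n=N}^{2N}E[\NN_{n,k}]\leq C\Big(\frac Rk\Big)^{1-\chi}\, .$$
\end{lmm}

\noindent{\bf Proof of Proposition \ref{prp:runs}. } If $F(t)=0$ for some
$t$, then $v_3\in G_t$ and $F(s)=|s-t|$, so there are at most two runs.
Otherwise, set aside the runs, at most two, on which $F$ is minimal at $0$
or at $\Delta$. Every other increasing run of length at least $k$ starts
at a $k$-valley, and the same is true of decreasing runs once $v_1$ and
$v_2$ are exchanged. So the expected number of runs of length at least $k$
is at most $2+2E[\NN_{n,k}]$. For $N\leq n\leq2N$ and any run $I$,
$$\big(1\wedge n^{-1/4}|I|\big)^\alpha\leq N^{-\alpha/4}(|I|\wedge R)^\alpha
\leq CR^{-\alpha}\sum_{k=1}^Rk^{\alpha-1}\ind_{\{|I|\geq k\}}\, .$$
Lemma \ref{lmm:key} and the inequality $\alpha+\chi>1$ now give
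$$\frac1N\sum_{n=N}^{2N}E[\Sigma(Q_n,v_1,v_2,v_3)]\leq
CR^{1-\chi-\alpha}\sum_{k=1}^Rk^{\alpha+\chi-2}\leq C\, .$$
Thus every interval $[N,2N]$ contains an $n$ for which the expectation is
at most $C$. \cq

\section{Coding valleys by labeled maps}\label{sec:coding}

\subsection{The bijection with three sources}

Given three vertices $v_1,v_2,v_3$ of a quadrangulation $\bq$, integers
$\tau_1,\tau_2,\tau_3$ are called {\em delays} if, for $i\neq j$,
\begin{equation}\label{eq:delays}
|\tau_i-\tau_j|<\dq(v_i,v_j)\qquad\mbox{and}\qquad
\dq(v_i,v_j)+\tau_i-\tau_j\ \mbox{ is even.}
\end{equation}
A {\em labeled map} $(\bmap,\bl)$ is a plane map with a function
$\bl:V(\bmap)\to\mathbb{Z}$ that varies by at most $1$ along each edge.

\begin{prp}[Miermont {\cite[Section 2]{Mi09}}]\label{prp:bij}
  Unrooted quadrangulations $\bq$ with $n$ faces, endowed with vertices
  $v_1,v_2,v_3$ and delays $\tau_1,\tau_2,\tau_3$, are in bijection with
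  unrooted labeled maps $(\bmap,\bl)$ having $n$ edges and three faces
  named $f_1,f_2,f_3$.

  The quadrangulation is recovered as follows. In each face $f_i$, add a
  vertex $v_i$ whose label $\tau_i$ is one less than the smallest label on
  $f_i$. Join every corner of $f_i$ to its {\em successor}, which is the
  next corner around $f_i$ with a label smaller by one, or $v_i$ if there
  is none. Then erase the edges of $\bmap$. Moreover,
  \begin{equation}\label{eq:labels}
  \bl(v)=\min_{1\leq i\leq3}\big(d_i(v)+\tau_i\big)\, ,\qquad v\in V(\bq)\, .
  \end{equation}
\end{prp}

In \cite{Mi09}, delays and labels are taken up to an additive constant;
here the two constants are tied by \eqref{eq:labels}. We need two
consequences. First, the iterated successors of a corner of $f_i$ form a
path to $v_i$ along which the label drops by one at each step. Together
with \eqref{eq:labels}, this gives
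\begin{equation}\label{eq:dist}
d_i(v)=\bl(v)-\tau_i\qquad\mbox{if $v$ is incident to $f_i$, or $v=v_i$.}
\end{equation}
Second, let $h\geq\tau_i$, and let $v,v'$ be the vertices at the two ends
of an arc of consecutive corners of $f_i$ whose labels all exceed $h$.
Then there is a vertex $y$ with
\begin{equation}\label{eq:merge}
d_i(y)=h-\tau_i\, ,\qquad \dq(v,y)\leq\bl(v)-h\, ,\qquad
\dq(v',y)\leq\bl(v')-h\, .
\end{equation}
Indeed, the paths of successors from both ends go through the first corner
with label $h$ after the arc, or through $v_i$ if $h=\tau_i$.

\subsection{A valley gives three branches}

Fix $(\bq,v_1,v_2,v_3)$, where $\bq$ has $n$ faces, and a $k$-valley $t$.
Choose $z\in G_t$ with $d_3(z)=F(t)$. This vertex differs from
$v_1,v_2,v_3$. Set $\tau_i=-d_i(z)$, that is,
$$\tau_1=-t\, ,\qquad\tau_2=t-\Delta\, ,\qquad\tau_3=-F(t)\, .$$

\begin{lmm}\label{lmm:triple}
  The integers $\tau_1,\tau_2,\tau_3$ are delays. In the associated
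  labeled map $(\bmap,\bl)$, the vertex $z$ has label $0$ and is incident
  to all three faces.
\end{lmm}

\pf We claim that no step from $z$ to a neighbor $w$ decreases two of
$d_1,d_2,d_3$. If the step decreases $d_1$, then $w\in G_{t-1}$. So it
increases $d_2$, and also $d_3$, since $d_3(w)\geq F(t-1)>d_3(z)$. If it
decreases $d_2$, then $w\in G_{t+1}$, and it increases $d_1$ and $d_3$ in
the same way. This proves the claim.

If $d_i(z)=d_j(z)+\dq(v_j,v_i)$ with $i\neq j$, then the first step of a
geodesic from $z$ to $v_j$ decreases both $d_i$ and $d_j$. This is
excluded, so the strict inequality in \eqref{eq:delays} holds. The parity
condition holds because $\bq$ is bipartite.

By \eqref{eq:labels}, $\bl(z)=0$. Fix $i$ and a neighbor $w$ of $z$ with
$d_i(w)=d_i(z)-1$. Then $\bl(w)=-1$, so an edge of $\bq$ between $z$ and
$w$ joins a corner of $z$, in some face $f_j$, to its successor. By
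\eqref{eq:dist}, $d_j(w)=d_j(z)-1$, and the claim forces $j=i$. \cq

Erase the vertices of degree $1$ of $\bmap$ repeatedly. What remains is a
map with three faces, the {\em core}, and $\bmap$ is obtained by grafting
a tree in each corner of the core. In the core all degrees are at least
$2$, and $\sum_v(\deg v-2)=2$ by Euler's formula. Being incident to three
faces, $z$ belongs to the core and has degree $3$ or $4$ there.

If this degree is $3$, exactly one other vertex $z'$ has degree $3$. The
three chains issued from $z$ all end at $z'$: otherwise one of them would
have the same face on both sides, and $z$ would be incident to two faces
only. Each pair of faces is then separated by one chain, as in Figure
\ref{fig:theta}. If the degree is $4$, the core consists of two cycles
through $z$. We regard this as the same picture with one chain of length
$0$, and $z'=z$.

\begin{figure}[htb]
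\begin{center}
\begin{tikzpicture}[scale=1.15]
\draw[thick] (4,0) ellipse (4 and 1.8);
\draw[thick] (0,0)--(8,0);
\draw[dashed] (0,1.9)--(2,1.559)--(3.2,0.85)--(2.4,0)--(3.4,-1);
\fill (0,0) circle (2pt) node[left] {$z$};
\fill (8,0) circle (2pt) node[right] {$z'$};
\fill (2,1.559) circle (1.5pt) node[above] {$v$};
\fill (2.4,0) circle (1.5pt) node[below left] {$v'$};
\fill (3.2,0.85) circle (1.5pt) node[right] {$y$};
\filldraw[fill=white] (0,1.9) circle (2pt) node[left] {$v_1$};
\filldraw[fill=white] (3.4,-1) circle (2pt) node[right] {$v_2$};
\filldraw[fill=white] (4.6,1.05) circle (2pt) node[right] {$v_3$};
\node at (7.9,1.4) {$f_1$};
\node at (6.2,-0.8) {$f_2$};
\node at (6.2,0.85) {$f_3$};
\node[above] at (4.5,1.8) {$b^{13}$};
\node[above] at (5.2,0) {$b^{23}$};
\node[below] at (4.5,-1.8) {$b^{12}$};
\end{tikzpicture}
\end{center}
\caption{The core of the labeled map; the grafted trees are not drawn.
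  Constraint (c) says that the dashed path of $\bq$ is not shorter than a
  geodesic from $v_1$ to $v_2$.}
\label{fig:theta}
\end{figure}

A {\em branch} of length $m\geq0$ consists of integers
$X_0=0,X_1,\ldots,X_m$ with increments in $\{-1,0,1\}$ and, for each index
$s\in\{0,\ldots,m\}$, two labeled plane trees with root label $X_s$, one
for each {\em side}. Its {\em size} is $m$ plus the total number of edges
of its trees.

The chain between $f_i$ and $f_j$ defines a branch $b^{ij}$: we read its
labels $X^{ij}_s$ from $z$ to $z'$, together with the trees grafted on its
$f_i$-side and on its $f_j$-side. A tree grafted at $z$ or $z'$ lies
between two chains. We record it in only one of them, and fill the unused
places with one-vertex trees. The sizes of $b^{12},b^{13},b^{23}$ add up to
$n$. These three branches determine $(\bmap,\bl,z)$, once we know which of
the two cyclic orders the chains have around $z$.

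\subsection{Three constraints on the labels}

For $r\geq0$, let $T^{ij}_r$ be the first index at which $X^{ij}$ equals
$-r$, or $\infty$ if there is none. Suppose that $r\geq1$ and that
$T^{13}_r$ and $T^{23}_r$ are finite. Consider the trees on the $f_3$-side
of $b^{13}$ with index less than $T^{13}_r$, and those on the $f_3$-side of
$b^{23}$ with index less than $T^{23}_r$. We set
$$H_r=\min\{h\in\mathbb{Z}:\ h>r\mbox{ and all labels in these trees
  exceed }-h\}\, .$$

\begin{lmm}\label{lmm:constraints}
  The branches obtained from a $k$-valley have the same final label, and
  satisfy the following.
  \begin{itemize}
  \item[\rm(a)] $X^{12}$ is non-negative.
  \item[\rm(b)] If $k\geq2$ and $T^{23}_1<\infty$, then some tree on the
    $f_2$-side of $b^{23}$, with index less than $T^{23}_1$, contains a
    label at most $-k$.
  \item[\rm(c)] $H_r\geq2r$ for every $r\geq1$ such that $T^{13}_r$ and
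    $T^{23}_r$ are finite.
  \end{itemize}
\end{lmm}

\pf The final label of each branch is $\bl(z')$.

(a) If $v$ is incident to $f_1$ and $f_2$, then \eqref{eq:dist} gives
$\Delta\leq d_1(v)+d_2(v)=\Delta+2\bl(v)$.

(b) Let $v$ be the vertex of the chain $b^{23}$ with index $T^{23}_1$. It
has label $-1$ and is incident to $f_3$, so $d_3(v)=F(t)-1$. If (b) fails,
the corners of $f_2$ along this chain from $z$ to $v$ all have labels
greater than $-k$. Since $-k\geq t-\Delta=\tau_2$, \eqref{eq:merge}
provides a vertex $y$ with
$$d_2(y)=\Delta-t-k\, ,\qquad\dq(z,y)\leq k\, ,\qquad\dq(v,y)\leq k-1\, .$$
The first two relations show that $y\in G_{t+k}$. The third gives
$d_3(y)\leq F(t)+k-2$, which contradicts $F(t+k)=F(t)+k$.

(c) Let $v$ and $v'$ be the vertices of the chains $b^{13}$ and $b^{23}$
with indices $T^{13}_r$ and $T^{23}_r$. Both have label $-r$, so
$d_1(v)+d_2(v')=\Delta-2r$ by \eqref{eq:dist}. Consider the arc of corners
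of $f_3$ that goes from $v$ back to $z$ and on to $v'$, leaving out the
trees grafted at its two ends. Its smallest label is $1-H_r$. We may thus
apply \eqref{eq:merge} with $h=-H_r$, and obtain $\dq(v,v')\leq2(H_r-r)$.
Hence
$$\Delta\leq d_1(v)+\dq(v,v')+d_2(v')\leq\Delta+2H_r-4r\, ,$$
which is (c). \cq

Call a triple of branches {\em $k$-admissible} if it satisfies the
conclusions of Lemma \ref{lmm:constraints}, and let $A_{n,k}$ be the number
of such triples with total size $n$. A triple comes from at most two
marked labeled maps $(\bmap,\bl,z)$. Each of these determines the unrooted
map $\bq$, the vertices $v_1,v_2,v_3$ and the valley $t=d_1(z)$. As $\bq$
can be rooted in at most $4n$ ways, \eqref{eq:count} gives
\begin{equation}\label{eq:firstmoment}
E[\NN_{n,k}]\leq\frac{8n\,A_{n,k}}{(n+2)^3\,\#\bQ_n}
\leq C\,n^{1/2}\,12^{-n}A_{n,k}\, .
\end{equation}

\section{Proof of the key lemma}\label{sec:key}

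\subsection{Random branches}

By a {\em random tree} we mean a Galton-Watson tree with offspring law
$(2^{-j-1})_{j\geq0}$ and a given root label, whose label increments along
edges are independent and uniform in $\{-1,0,1\}$. It equals a given
labeled tree with $j$ edges with probability $12^{-j}/2$. If the root label
is $0$, the probability that some label is at most $-h$ is
\begin{equation}\label{eq:u}
u_h=\frac{2}{(h+1)(h+2)}\, ,\qquad h\geq0\, .
\end{equation}
This is the formula of Bouttier, Di Francesco \& Guitter \cite{BDG}, by
which trees with root label $h$ and positive labels, counted with weight
$1/12$ per edge, have total weight $2h(h+3)/((h+1)(h+2))$. Since
$u_{h-1}+u_h+u_{h+1}=6/(h(h+3))$, we have
\begin{equation}\label{eq:harmonic}
u_h=(1-u_h)\,\frac{u_{h-1}+u_h+u_{h+1}}{3}\, ,\qquad h\geq1\, .
\end{equation}

A {\em random branch} consists of a random walk $(X_s)_{s\geq0}$ started at
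$0$, with uniform steps in $\{-1,0,1\}$, and of two random trees with root
label $X_s$ for each $s\geq0$, the trees being independent given $X$. The
hitting times $T_r$ of $-r$ are a.s.\ finite. The restriction of a random
branch to the indices $0,\ldots,m$ equals a given branch of length $m$ and
size $j$ with probability
\begin{equation}\label{eq:weight}
3^{-m}\,2^{-2(m+1)}\,12^{-(j-m)}=12^{-j}/4\, .
\end{equation}

\begin{lmm}\label{lmm:side}
  Let $h>r\geq1$ be integers. The probability that all the trees on a
  given side of a random branch, with index less than $T_r$, have only
  labels greater than $-h$ is
  $$\frac{u_h}{u_{h-r}}\geq\Big(1-\frac{r}{h+1}\Big)^2\, .$$
\end{lmm}

\pf The probability is $E[\prod_{s<T_r}(1-u_{h+X_s})]$. By
\eqref{eq:harmonic}, the process $u_{h+X_m}\prod_{s<m}(1-u_{h+X_s})$,
stopped at $T_r$, is a bounded martingale. Optional stopping gives the
value $u_h/u_{h-r}$, and the inequality follows from \eqref{eq:u}. \cq

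\subsection{The cost of constraints (b) and (c)}

From now on $b^{12},b^{13},b^{23}$ are independent random branches, and
$k\geq1$ is fixed. The variables $H_r$ are defined for all $r\geq1$. Let
$\mathcal{B}$ be the event that (b) holds, and
$$\mathcal{C}_r=\{H_j\geq2j\mbox{ for }1\leq j\leq r\}\, .$$
Let $\FF_r$ be generated by the walks $X^{13},X^{23}$ up to their
respective hitting times of $-r$, and by their trees with index less than
these times. Then $\mathcal{B}\in\FF_1$, and $H_r$ is $\FF_r$-measurable.

\begin{lmm}\label{lmm:record}
  For every $r\geq1$, one has
  $P(\mathcal{B}\cap\mathcal{C}_r)\leq3\,k^{\chi-1}r^{-\chi}$.
\end{lmm}

\pf Lemma \ref{lmm:side} gives $P(\mathcal{B})\leq2/k$, a bound that is
trivial for $k=1$. By independence of the two branches, it also gives
$$P(H_j\leq h)\geq\Big(1-\frac{j}{h+1}\Big)^4\qquad\mbox{for integers }h>j\, .$$
Taking $h=2j-1$, we get $P(H_j\geq2j)\leq15/16$ for $j\geq2$. Taking
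$h=\lfloor x\rfloor$, we get $P(H_j>x)\leq4j/x$ for $x\geq j+1$, and this
is trivially true for $0<x<j+1$. So, for every event $\mathcal{A}$ and
every $a>0$,
$$E[H_j^\chi\ind_{\mathcal{A}}]\leq a^\chi P(\mathcal{A})
+\int_a^\infty\chi x^{\chi-1}\,\frac{4j}{x}\,\mathrm{d}x
=a^\chi P(\mathcal{A})+\frac{j\,a^{\chi-1}}{16}\, .$$
We use this with $a=j$, and then with $j=1$ and $a=k$:
\begin{equation}\label{eq:moments}
E[H_j^\chi\ind_{\{H_j\geq2j\}}]\leq j^\chi\quad(j\geq2)\, ,\qquad\qquad
E[H_1^\chi\ind_{\mathcal{B}}]\leq3k^{\chi-1}\, .
\end{equation}

We now show, by downward induction on $i\in\{1,\ldots,r\}$, that
\begin{equation}\label{eq:induction}
P(\mathcal{C}_r\,|\,\FF_i)\leq(H_i/r)^\chi\, .
\end{equation}
There is nothing to prove on $\{H_i\geq r\}$, and this settles the case
$i=r$ because $H_i>i$. It remains to work on $\{H_i=j\}$ with $i<j<r$.
Since $\mathcal{C}_r\subset\{H_j\geq2j\}$, the induction hypothesis at $j$
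gives
$$P(\mathcal{C}_r\,|\,\FF_i)\leq
r^{-\chi}E[H_j^\chi\ind_{\{H_j\geq2j\}}\,|\,\FF_i]\, .$$
Define $H'_j$ like $H_j$, but ignoring the trees of $b^{13}$ and $b^{23}$
with index less than $T^{13}_i$ and $T^{23}_i$ respectively. Then
$H'_j\leq H_j$, and $H'_j$ is independent of $\FF_i$ by the strong Markov
property. On $\{H_i=j\}$, the ignored trees have labels greater than $-j$,
so $H_j=H'_j$. On this event the last conditional expectation thus equals
$E[(H'_j)^\chi\ind_{\{H'_j\geq2j\}}]$, which is at most $j^\chi=H_i^\chi$
by \eqref{eq:moments}. This proves \eqref{eq:induction}.

Finally, we integrate \eqref{eq:induction} for $i=1$ over $\mathcal{B}$ and
use the second bound in \eqref{eq:moments}. \cq

\subsection{Summing over the lengths of the branches}

Let $N,R,k$ be as in Lemma \ref{lmm:key}. In view of
\eqref{eq:firstmoment} and of $R^2\leq CN^{1/2}$, it is enough to show that
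\begin{equation}\label{eq:goal}
W:=\sum_{n\leq2N}12^{-n}A_{n,k}\leq CR^2\Big(\frac Rk\Big)^{1-\chi}\, .
\end{equation}

Let $\theta=1-1/(2N)$, so that $\ind_{\{n\leq2N\}}\leq4\theta^n$. By the
generating function of the Catalan numbers, the expectation of $\theta$ to
the power of the number of edges of a random tree is
$$\kappa=\frac{1}{1+\sqrt{1-\theta}}\, ,\qquad\mbox{and}\qquad
(1-\kappa)^{-1/2}\leq CR\, .$$
We need three bounds on the walk $X$, uniform in $x\in\mathbb{Z}$:
\begin{gather}
\sum_{m\geq0}\kappa^mP(X_m=x)\leq CR\, ,\qquad
\sum_{m\geq0}\kappa^mP(T_1>m)\leq CR\, ,\label{eq:green}\\
\sum_{m\geq0}P(X_m=x,\ T_1>m)\leq3\, .\label{eq:killed}
\end{gather}
The first two hold because both probabilities are at most $C(m+1)^{-1/2}$.
The third sum vanishes for $x<0$. For $x\geq0$ it is, by time reversal, the
mean number of visits to $0$ before hitting $-1$ for the walk started at
$x$, and each such visit is the last with probability $1/3$.

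Restrict the three random branches to lengths $m_{12},m_{13},m_{23}$, and
let $\nu$ be the total size of the restricted triple. By \eqref{eq:weight},
$$W\leq4^4\sum_{m_{12},m_{13},m_{23}\geq0}
E\big[\theta^{\nu}\,\ind_{\{\mbox{\scriptsize the restricted triple is
    $k$-admissible}\}}\big]\, .$$
We split this sum according to the largest $r\in\{0,\ldots,R\}$ such that
$T^{13}_r\leq m_{13}$ and $T^{23}_r\leq m_{23}$. Let
$\mathcal{E}_r=\mathcal{B}\cap\mathcal{C}_r$ for $r\geq1$, and let
$\mathcal{E}_0$ be the whole space. For a given $r$, admissibility implies
that $\mathcal{E}_r\in\FF_r$ occurs.

Consider the parts of $b^{13}$ and $b^{23}$ from the indices $T^{13}_r$ and
$T^{23}_r$ onwards, with labels raised by $r$. They are two independent
random branches, independent of $\FF_r$ and $b^{12}$, which we call the
{\em tails}. In the exponent $\nu$, we keep only the edges of the trees on
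one side of $b^{12}$ and on one side of each tail. Averaging over these
trees leaves a factor at most $\kappa^m$ for each of these three pieces,
where $m$ is its length. We then sum over the lengths, starting with the
tails.
\begin{itemize}
\item Given $m_{12}$ and $X^{12}$, the walk of each tail must end at the
  value $X^{12}_{m_{12}}+r$. By \eqref{eq:green}, the sum over its length
  is at most $CR$.
\item If $r<R$, then by maximality of $r$, at least one of the two tails
  ends before its walk hits $-1$. For this tail the sum is at most $3$, by
  \eqref{eq:killed}.
\item Constraint (a) means that $T^{12}_1>m_{12}$. By \eqref{eq:green}, the
  sum over $m_{12}$ then contributes at most $CR$.
\end{itemize}
Together with Lemma \ref{lmm:record}, this gives
$$W\leq CR^2\sum_{r=0}^{R-1}P(\mathcal{E}_r)+CR^3P(\mathcal{E}_R)
\leq CR^2\big(1+k^{\chi-1}R^{1-\chi}\big)\, .$$
Since $k\leq R$, this is \eqref{eq:goal}. Lemma \ref{lmm:key} is proved,
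and with it Proposition \ref{prp:runs} and Theorems \ref{thm:equal} and
\ref{thm:main}. \cq

\section{Concluding remarks}

\paragraph{The exponent.} Constraints (a) and (b) alone would give the
bound $CR/k$ in Lemma \ref{lmm:key}, which is the order of the number of
disjoint intervals of length $k$ that fit in a geodesic. The whole gain
comes from (c), and any $\chi>0$ would serve. We have not tried to optimize
the value $1/65$.

\paragraph{Other families of maps.} Sections \ref{sec:holder} to
\ref{sec:key} serve only to establish \eqref{eq:reroot}, which is a
property of $(\ee,Z)$. This is why an estimate on average over $n$ was
sufficient. Once \eqref{eq:reroot} is known, Step 3 of Section
\ref{sec:plan} applies to any family of maps whose subsequential limits
$(\ee,Z,D)$ satisfy $D\leq D^*$ and \eqref{eq:twopoint}. This is the way in
which Le Gall \cite{LG13} treats triangulations, and it does not require
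the count of valleys to be repeated.

\end{document}
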